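# A short proof of the von Kármán limit for plates with residual strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewicka, Mahadevan and Pakzad derived the von Kármán energy of a plate with residual strain as a Γ-limit of three-dimensional nonlinear elasticity. We give a short proof of their full result: compactness, lower bound and recovery sequence. It uses neither a Sobolev field of rotations nor a decomposition of the deformation. A pointwise matrix inequality reduces compactness to one application of the linear Korn inequality on a fixed domain. One formula for the strain then gives both energy bounds. The same matrix inequality yields a one-page proof of the geometric rigidity estimate, so no result on nonlinear elasticity or thin domains is assumed.

## 1. The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain, and put
$$\Omega^h=\Omega\times(-\tfrac h2,\tfrac h2),\qquad S=\Omega^1 .$$
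A prime denotes the first two components of a vector, or the upper left $2\times2$ block of a matrix. For a $2\times2$ matrix $G$, the matrix $G^*\in\mathbb R^{3\times3}$ is $G$ padded with zeros. Matrices carry the Frobenius norm, and $d(F)=\operatorname{dist}(F,SO(3))$. We write $\langle f\rangle_P$ for the mean of $f$ over $P$. Without a subscript, $\langle\cdot\rangle$ is the mean over $S$ and $\|\cdot\|$ is the norm of $L^2(S)$. Throughout, $h$ is small and constants do not depend on $h$.

The energy density $W:\mathbb R^{3\times3}\to[0,\infty]$ is Borel, is $C^2$ near $SO(3)$, and satisfies, for some $c>0$,
$$W(I)=0,\qquad W(RF)=W(F)\ \text{ for } R\in SO(3),\qquad W(F)\ge c\,d(F)^2 .$$
Set
$$Q_3(F)=D^2W(I)(F,F),\qquad Q_2(G)=\min\{Q_3(F):F'=G\}.$$

Given $B\in L^\infty(S;\mathbb R^{3\times3})$, define the growth tensor by $a^h(x',hx_3)=I+h^2B(x)$. The energy and its limit are
$$\mathcal I^h(u)=\frac1h\int_{\Omega^h}W\big(\nabla u\,(a^h)^{-1}\big),\qquad u\in H^1(\Omega^h;\mathbb R^3),$$
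$$\mathcal I(w,v)=\frac12\int_S Q_2\Big(\operatorname{sym}\nabla w+\tfrac12\nabla v\otimes\nabla v-x_3\nabla^2v-\operatorname{sym}B'\Big),$$
where $w\in H^1(\Omega;\mathbb R^2)$ and $v\in H^2(\Omega)$.

The case treated in [LMP] is $B=\epsilon_g(x')+x_3\kappa_g(x')$ with smooth $\epsilon_g,\kappa_g$. Integration in $x_3$ then gives their functional:
$$\mathcal I(w,v)=\frac12\int_\Omega Q_2\Big(\operatorname{sym}\nabla w+\tfrac12\nabla v\otimes\nabla v-\operatorname{sym}\epsilon_g'\Big)+\frac1{24}\int_\Omega Q_2\big(\nabla^2v+\operatorname{sym}\kappa_g'\big).$$

A *frame* is a pair $(R^h,c^h)\in SO(3)\times\mathbb R^3$. Given deformations $u^h$ and frames, put
$$y^h(x)=(R^h)^Tu^h(x',hx_3)-c^h,\qquad V^h(x')=\frac1h\int_{-1/2}^{1/2}\big(y^h-(x',0)\big)\,dx_3 .$$
The relevant convergences as $h\to0$ are
$$y^h\to(x',0)\ \text{in }H^1(S),\qquad V^h\to(0,0,v)\ \text{in }H^1(\Omega),\qquad h^{-1}(V^h)'\rightharpoonup w\ \text{in }H^1(\Omega).\tag{1}$$

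**Theorem** ([LMP, Theorems 1.2–1.4]).

**(a)** *If $\mathcal I^h(u^h)\le Ch^4$, there are frames for which the first convergence in (1) holds, and the other two hold along a subsequence, with $w\in H^1(\Omega;\mathbb R^2)$ and $v\in H^2(\Omega)$.*

**(b)** *If $\mathcal I^h(u^h)\le Ch^4$ and (1) holds for some choice of frames, then $v\in H^2(\Omega)$ and*
$$\liminf_{h\to0}h^{-4}\mathcal I^h(u^h)\ge\mathcal I(w,v).$$

**(c)** *For all $w\in H^1(\Omega;\mathbb R^2)$ and $v\in H^2(\Omega)$ there are $u^h$ with $h^{-4}\mathcal I^h(u^h)\to\mathcal I(w,v)$ such that all three convergences in (1) hold strongly in the frame $(I,0)$.*

Lipschitz regularity of $\partial\Omega$ is also used in [LMP, Appendix A]. Their assumptions that $\Omega$ is simply connected and that $B$ is smooth and affine in $x_3$ are not needed here.

## 2. Known proofs and what is new

I know of two routes to results of this type. Both start from the rigidity estimate of Friesecke, James and Müller [FJM1].

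**The rotation-field route** is due to [FJM2]. It is followed in [LMP] and in later work on prestrained plates, for example [BS, L]. One mollifies the deformation gradient, shows that the result is uniformly close to $SO(3)$, and projects it to a field in $H^1(\Omega;SO(3))$. One expands this field to second order and measures the strain relative to it. Difference quotients in $x_3$ show that the in-plane limit strain is affine in $x_3$. Its two coefficients are then identified separately.

**The decomposition route** is due to Blanchard and Griso [BG]; see also [GOW] and, with prestrain, [CGO]. One decomposes the deformation into a mid-surface deformation, a rotation field and a warping. This yields a bound for the linear strain ([BG, Lemma 4.3], as used in [GOW, Lemma 5.1]). In [GOW] the displacement is then decomposed again, and limits are taken for each term.

The theorem is not new, and the last estimate of Lemma 2 below is a form of the Blanchard–Griso bound. The contribution is a proof that dispenses with the machinery of both routes.

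1. The bound on the linear strain follows from a partition of unity and the pointwise inequality (2). No rotation-valued Sobolev field is constructed.
2. One application of Korn's inequality on $S$ gives $w$, $v$, the regularity $v\in H^2$ and the dependence of the strain on $x_3$. There are no difference quotients and no decompositions.
3. The identity (9) gives both the lower and the upper bound. No explicit correctors are computed.

Sections 3 and 4 contain the whole proof if the rigidity estimate is quoted, as it is in the earlier proofs. Section 5 deduces the statements of [LMP] on minimizers and energy scaling. Section 6 proves the rigidity estimate, so that no difficulty is left inside that citation.

Several devices are borrowed. The rescaled displacement in Section 4 is that of Ciarlet and Destuynder's linear plate theory; see [Ci, Chapter 1]. Gluing constants by a partition of unity is standard; see [Co, Lemma 3.2]. Discarding a small set before using Taylor's formula comes from [FJM1].

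## 3. Two lemmas

An *$L$-cell* is the image of an open cube under a homeomorphism $\Psi$ of $\mathbb R^3$ such that $\Psi$ and $\Psi^{-1}$ are $L$-Lipschitz. We use two inequalities.

**Korn's inequality.** If $P\subset\mathbb R^3$ is a bounded connected Lipschitz domain or an $L$-cell, then for $z\in H^1(P;\mathbb R^3)$,
$$\|\nabla z-\operatorname{skew}\langle\nabla z\rangle_P\|_{L^2(P)}\le C\|\operatorname{sym}\nabla z\|_{L^2(P)}.\tag{K}$$
This holds on bounded John domains, with $C$ depending only on the John constant [ADM, DRS]. For $L$-cells, $C$ therefore depends only on $L$.

**Rigidity** ([FJM1, FJM2]; proved in Section 6). If $P$ is an $L$-cell, then for $u\in H^1(P;\mathbb R^3)$,
$$\min_{R\in SO(3)}\|\nabla u-R\|_{L^2(P)}\le C_L\|d(\nabla u)\|_{L^2(P)}.\tag{R}$$

**Lemma 1.** *For all $F,M\in\mathbb R^{3\times3}$,*
$$|\operatorname{sym}F-I|\le d(F)+2|F-M|+2|M-I|^2.\tag{2}$$

*Proof.* Let $Q$ be a rotation nearest to $M$. Then $|Q-I|\le2|M-I|$ and
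$$|F-Q|\le|F-M|+d(M)\le d(F)+2|F-M|.$$
Now use $\operatorname{sym}Q-I=-\frac12(Q-I)^T(Q-I)$. ∎

The matrix $M$ in (2) is arbitrary. This is why we never need to project a field onto $SO(3)$.

**A covering of $\Omega$.** For small $h$ there are finitely many open sets $D_i\subset\Omega$ of diameter at most $Ch$, and smooth functions $\varphi_i\ge0$, such that on $\Omega$
$$\sum_i\varphi_i=1,\qquad \varphi_i+h|\nabla\varphi_i|\le C\,1_{D_i},\qquad\sum_i1_{D_i}\le C,\tag{3}$$
and each $D_i\times(-\frac h2,\frac h2)$ is an $L$-cell. Here $C$ and $L$ depend only on $\Omega$.

To see this, take a partition of unity $\varphi_i(x')=\varphi(x'/h-i)$, $i\in\mathbb Z^2$, with $\varphi$ supported in the open unit disc. Keep those $i$ for which the disc $\Delta_i$ of centre $hi$ and radius $h$ meets $\Omega$. If the open square circumscribed about $\Delta_i$ lies in $\Omega$, let $D_i$ be that square.

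Otherwise the square contains a boundary point. In orthonormal coordinates centred there, $\Omega$ coincides with $\{t>g(s)\}$ in a disc of fixed radius, where $g:\mathbb R\to\mathbb R$ is $\ell$-Lipschitz and $\ell$ depends only on $\Omega$. Take the sheared rectangle
$$D_i=\{|s|<3h,\ 0<t-g(s)<3(1+\ell)h\}.$$
In both cases $\Omega\cap\Delta_i\subset D_i\subset\Omega$, and $D_i$ lies within distance $Ch$ of $hi$. The stated properties follow.

**Lemma 2.** *Let $Z\in L^2(S;\mathbb R^{3\times3})$, and suppose that there are rotations $R_i$ with*
$$\sum_i\int_{D_i\times(-1/2,1/2)}|Z-R_i|^2\le\delta^2.\tag{4}$$
*Then $d(\langle Z\rangle)\le C\delta/h$. Moreover, there is $M\in H^1(\Omega;\mathbb R^{3\times3})$ such that for every $R\in SO(3)$, with $\rho=\delta/h+|\langle Z\rangle-R|$,*
$$\|Z-M\|\le C\delta,\qquad\|M-R\|_{H^1(\Omega)}\le C\rho,\qquad\|\operatorname{sym}(R^TZ)-I\|\le C(\delta+\rho^2).$$

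*Proof.* Put $M=\sum_i\varphi_iR_i$. Since $\sum_i\varphi_i=1$,
$$M-Z=\sum_i\varphi_i(R_i-Z),\qquad\partial_\alpha M=\sum_i\partial_\alpha\varphi_i\,(R_i-Z)\quad(\alpha=1,2).$$
So (3) and (4) give $\|M-Z\|+h\|\nabla M\|\le C\delta$. By Poincaré's inequality on $\Omega$,
$$\|Z-\langle Z\rangle\|\le\|Z-\langle M\rangle\|\le C\delta/h .$$
Hence $\|M-R\|_{H^1}\le C\rho$.

Also $\|d(Z)\|\le\delta$ by (4). Integrating $d(\langle Z\rangle)\le d(Z)+|Z-\langle Z\rangle|$ gives $d(\langle Z\rangle)\le C\delta/h$. Finally, apply (2) to $R^TZ$ and $R^TM$, and use $H^1(\Omega)\subset L^4(\Omega)$:
$$\|\operatorname{sym}(R^TZ)-I\|\le C\delta+2\|M-R\|_{L^4(\Omega)}^2\le C(\delta+\rho^2).\qquad∎$$

## 4. Proof of the theorem

Given $u^h$ and a frame, define $F^h$, $H^h$ and the rescaled displacement $U^h$ on $S$ by
$$F^h(x)=\nabla u^h(x',hx_3),\qquad H^h=(R^h)^TF^h-I,\qquad y^h=\big(x'+h^2(U^h)',\ hx_3+hU_3^h\big).$$
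With $\Lambda=\operatorname{diag}(h,h,1)$, the definitions give
$$H^h=\Lambda\,\nabla U^h\,\Lambda,\qquad V^h=\int_{-1/2}^{1/2}\big(h(U^h)',\,U^h_3\big)\,dx_3.\tag{5}$$

### Step 1. The frame

Assume $\mathcal I^h(u^h)\le Ch^4$, and write $a=I+h^2B$. For any rotation $Q$ we have $F-Q=(Fa^{-1}-Q)a+h^2QB$. Hence $d(F)\le Cd(Fa^{-1})+Ch^2$, and so $\|d(F^h)\|\le Ch^2$.

By (R) on the cells $D_i\times(-\frac h2,\frac h2)$, the field $Z=F^h$ satisfies (4) with $\delta=Ch^2$. In particular, $d(\langle F^h\rangle)\le Ch$.

We shall use only the following properties of the frames:
$$|\langle H^h\rangle|\le Ch,\qquad|\langle U^h\rangle|+|\operatorname{skew}\langle\nabla U^h\rangle|\le C.\tag{6}$$

For (a), let $R^h$ be a rotation nearest to $\langle F^h\rangle$, and choose $c^h$ so that $\langle U^h\rangle=0$. Then $|\langle H^h\rangle|\le Ch$. The first-order condition for the nearest rotation says that $\langle H^h\rangle$ is symmetric. By (5), so is $\langle\nabla U^h\rangle$. Thus (6) holds.

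For (b), the given frames already satisfy (6). Indeed, (1) and (5) bound the means of $U^h$, $\partial_1U^h$ and $\partial_2U^h$. So the first two columns of $\langle H^h\rangle$ are $O(h)$. The matrix $I+\langle H^h\rangle$ is within $Ch$ of a rotation, whose third column is the cross product of its first two. Therefore $\langle H^h\rangle=O(h)$. By (5), the mean of $\partial_3U^h$ is bounded too.

### Step 2. Compactness

By (6), Lemma 2 applies to $R=R^h$ with $\rho\le Ch$. Its first two estimates show that $H^h/h$ is within $Ch$ in $L^2(S)$ of a sequence bounded in $H^1(\Omega)$. Together with Rellich's theorem and the third estimate, this gives
$$H^h/h\ \text{ is precompact in }L^2(S),\qquad\|\operatorname{sym}H^h\|\le Ch^2.\tag{7}$$

By (5), $\operatorname{sym}\nabla U^h=\Lambda^{-1}(\operatorname{sym}H^h)\Lambda^{-1}$. This matrix is bounded in $L^2(S)$, and its third column tends to zero. By (K) on $S$, (6) and Poincaré's inequality, $U^h$ is bounded in $H^1(S)$. In particular, $y^h\to(x',0)$ in $H^1(S)$.

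Along a subsequence $U^h\rightharpoonup U$ in $H^1(S)$, where $\partial_3U_3=0$ and $\partial_3U_\alpha=-\partial_\alpha U_3$ for $\alpha=1,2$. Hence
$$U=\big(w(x')-x_3\nabla v(x'),\ v(x')\big).$$
Both $w=\int U'\,dx_3$ and $\nabla v=-12\int x_3U'\,dx_3$ belong to $H^1(\Omega)$.

We have $\|H^h_{33}\|\le Ch^2$ by (7), and (5) gives the weak limits of the other entries of $H^h/h$. By precompactness,
$$\frac{H^h}h\to A:=\begin{pmatrix}0&-\nabla v\\(\nabla v)^T&0\end{pmatrix}\quad\text{strongly in }L^2(S).\tag{8}$$
Thus $U_3^h\to v$ strongly in $H^1(S)$. The formula for $V^h$ in (5) now gives (1). **This proves (a).**

### Step 3. The energy in terms of the strain

We first record the usual facts about $Q_3$. It is nonnegative, and it vanishes on skew matrices because $W=0$ on $SO(3)$. So $Q_3(F)=Q_3(\operatorname{sym}F)$. It is positive definite on symmetric matrices, because $d(I+T)=|T|$ for small symmetric $T$. Consequently
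$$Q_2(E')=\min_{b\in\mathbb R^3}Q_3(E+b\otimes e_3),$$
the minimizer $b$ depends linearly on $E$, and $Q_2$ is a nonnegative quadratic form, positive definite on symmetric matrices.

For $F$ and $a$ near $I$, write $Fa^{-1}=Q(I+T)$ with $Q\in SO(3)$ and $T$ small and symmetric. As $F,a\to I$,
$$W(Fa^{-1})=\tfrac12Q_3(T)+o(|T|^2),\qquad\tfrac12(F^TF-a^Ta)=a^T\big(T+\tfrac12T^2\big)a=T+o(|T|).$$
Take $F=I+H^h$ and $a=I+h^2B$. Then $(F^TF-a^Ta)/(2h^2)$ equals
$$E^h:=\frac{\operatorname{sym}H^h}{h^2}+\frac12\Big(\frac{H^h}h\Big)^T\frac{H^h}h-\operatorname{sym}B-\frac{h^2}2B^TB.\tag{9}$$
By frame indifference and the positive definiteness of $Q_3$, for any family of deformations,
$$h^{-4}W(F^ha^{-1})=\big(\tfrac12+o(1)\big)\,Q_3(E^h)\quad\text{uniformly on }\{|H^h|\le\sqrt h\}.\tag{10}$$

### Step 4. Lower bound

Pass to a subsequence that realizes the lower limit and along which Step 2 applies. The pair $(w,v)$ found there is the one in (1), by uniqueness of limits.

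By (5), the upper left block of $h^{-2}\operatorname{sym}H^h$ is $(\operatorname{sym}\nabla U^h)'$. It converges weakly in $L^2$ to $\operatorname{sym}\nabla w-x_3\nabla^2v$. By (8), the remaining terms in (9) converge strongly in $L^1$, and $(A^TA)'=\nabla v\otimes\nabla v$. So $(E^h)'$ is equi-integrable and converges weakly in $L^1(S)$ to
$$G=\operatorname{sym}\nabla w-x_3\nabla^2v+\tfrac12\nabla v\otimes\nabla v-\operatorname{sym}B'.$$

Let $\chi_h$ be the indicator function of $\{|H^h|\le\sqrt h\}$. Since $\|H^h\|\le Ch$, the complement of this set has measure at most $Ch$. Hence also $\chi_h(E^h)'\rightharpoonup G$ in $L^1$.

The functional $\int_SQ_2(\cdot)$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1$. It is therefore weakly lower semicontinuous. By (10) and $W\ge0$,
$$\liminf_{h\to0}h^{-4}\mathcal I^h(u^h)\ge\liminf_{h\to0}\frac12\int_SQ_2\big(\chi_h(E^h)'\big)\ge\frac12\int_SQ_2(G)=\mathcal I(w,v).$$
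**This proves (b).**

### Step 5. Recovery sequence

First let $w$, $v$ and $b:\overline S\to\mathbb R^3$ be smooth up to the boundary. In the frame $(I,0)$, define
$$u^h(x',hx_3)=\big(x'+h^2(w-x_3\nabla v),\ hx_3+hv\big)+h^3\int_0^{x_3}b(x',t)\,dt .$$
The convergences (1) hold strongly. With $A$ as in (8),
$$H^h=hA+h^2\big((\nabla w-x_3\nabla^2v)^*+b\otimes e_3\big)+O(h^3)$$
uniformly on $S$. Since $A$ is skew, (9) and (10) give
$$h^{-4}\mathcal I^h(u^h)\to\frac12\int_SQ_3(E+b\otimes e_3),\qquad E=(\operatorname{sym}\nabla w-x_3\nabla^2v)^*+\tfrac12A^TA-\operatorname{sym}B.\tag{11}$$

The integral in (11) is continuous in $(w,v,b)\in H^1(\Omega)\times H^2(\Omega)\times L^2(S)$, because $H^2(\Omega)\subset W^{1,4}(\Omega)$. Smooth triples are dense in this space.

For general $(w,v)$, let $b$ be the pointwise minimizer from Step 3. It lies in $L^2(S)$ because it is linear in $E$. For this $b$, the limit expression in (11) equals $\frac12\int_SQ_2(E')=\mathcal I(w,v)$. Approximate $(w,v,b)$ by smooth triples and take a diagonal sequence. **This proves (c).** ∎

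## 5. Minimizers and energy scaling

For a $2\times2$ matrix field $G$, put
$$\operatorname{curl}^T\operatorname{curl}G=\partial_{11}G_{22}-\partial_{12}(G_{12}+G_{21})+\partial_{22}G_{11}.$$
This depends only on $\operatorname{sym}G$, and it vanishes on gradients.

**Corollary** ([LMP, Corollary 1.5]). *The functional $\mathcal I$ attains its minimum, and $h^{-4}\inf\mathcal I^h\to\min\mathcal I$. Sequences with $\mathcal I^h(u^h)=\inf\mathcal I^h+o(h^4)$ converge along subsequences, in the sense of (1), to minimizers of $\mathcal I$. Every minimizer arises in this way.*

*If $B=\epsilon_g+x_3\kappa_g$, then $\min\mathcal I>0$ whenever*
$$\operatorname{curl}\operatorname{sym}\kappa_g'\not\equiv0\qquad\text{or}\qquad\operatorname{curl}^T\operatorname{curl}\epsilon_g'+\det\operatorname{sym}\kappa_g'\not\equiv0 .$$

*Proof.* By (c), $\limsup h^{-4}\inf\mathcal I^h\le\inf\mathcal I<\infty$. Applying (a) and (b) to subsequences of almost minimizers gives the reverse inequality and shows that their limits minimize $\mathcal I$. By (c), every minimizer is such a limit.

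If $\mathcal I(w,v)=0$, then $\operatorname{sym}\kappa_g'=-\nabla^2v$ and $\operatorname{sym}\epsilon_g'=\operatorname{sym}\nabla w+\frac12\nabla v\otimes\nabla v$. Both displayed expressions then vanish, since $\operatorname{curl}^T\operatorname{curl}(\nabla v\otimes\nabla v)=-2\det\nabla^2v$. ∎

Lemma 2 also gives the scaling result for general growth tensors. Let $a^h$ now be any smooth fields on $\overline{\Omega^h}$ such that $a^h$ and $(a^h)^{-1}$ are uniformly bounded. Put
$$\nu_h=\|\nabla_{x'}a^h(\cdot,0)\|_{L^\infty}+\|\partial_3a^h\|_{L^\infty},\qquad\omega_1=\sup\{\omega:\nu_h=o(h^\omega)\},$$
and let $\mathcal I_0^h$ be the energy with $W=d^2$.

**Proposition** ([LMP, Theorem 1.1]). *Suppose that $0\le\omega_0<\min\{2\omega_1,\omega_1+1\}$ and*
$$h^{-\omega_0}\int_{-1/2}^{1/2}\big(a^h(x',hx_3)-I\big)\,dx_3\to\epsilon_g\ \text{ in }L^2(\Omega),\qquad\operatorname{curl}^T\operatorname{curl}\epsilon_g'\not\equiv0 .$$
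*Then $h^{-\beta}\inf\mathcal I^h_0\to\infty$ for every $\beta>\max\{\omega_0+2,2\omega_0\}$.*

*Proof.* Suppose that $\mathcal I_0^h(u^h)\le Ch^\beta$ along a sequence. Put $\tau=h^{\omega_0}$, $a(x)=a^h(x',hx_3)$ and $Z=F^ha^{-1}$.

On the cell $P_i=D_i\times(-\frac h2,\frac h2)$, the field $a^h$ is within $Ch\nu_h$ of one of its values $a_i$. So $|F^ha_i^{-1}-Z|\le Ch\nu_h(1+d(Z))$ on the rescaled cell. Applying (R) to $u^h\circ a_i^{-1}$ on the cell $a_iP_i$ gives (4) with $\delta=C(h^{\beta/2}+h\nu_h)$.

The assumptions on the exponents give $\delta+\delta^2/h^2=o(\tau)$. Let $R$ be a rotation nearest to $\langle Z\rangle$. By Lemma 2, $R^TZ\to I$ and $\tau^{-1}(\operatorname{sym}(R^TZ)-I)\to0$ in $L^2(S)$. Also $(a-I)/\tau\to\epsilon_g$ in $L^2(S)$, since $h\nu_h=o(\tau)$. From
$$R^TF^h-I=(R^TZ-I)+R^TZ(a-I)$$
we obtain $\tau^{-1}\operatorname{sym}(R^TF^h-I)\to\operatorname{sym}\epsilon_g$ in $L^1(S)$.

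The $x_3$-average of $(R^TF^h-I)'$ is a gradient. Hence $\operatorname{curl}^T\operatorname{curl}\epsilon_g'=0$, a contradiction. ∎

## 6. Proof of the rigidity estimate

We deduce (R) from (K) and Reshetnyak's qualitative theorem [Re] by a Calderón–Zygmund stopping argument. I claim no priority for the principle of passing from qualitative to quantitative rigidity through Korn's inequality. See [CDM, Proposition 7.2] for another deduction of this kind, [Bo] for rigidity near general submanifolds, and [Co] for a recent complete proof of (R).

Besides (K), we use two standard facts about Sobolev maps.

- *Lipschitz truncation* ([EG, §6.6.3]; in this form, [FJM1, Proposition A.1]). If $u$ is $H^1$ on a ball and $\lambda>0$, there is $\tilde u$ with $|\nabla\tilde u|\le C\lambda$ and $\int|\nabla u-\nabla\tilde u|^2\le C\int_{\{|\nabla u|>\lambda\}}|\nabla u|^2$.
- Minors of gradients are continuous under weak\* convergence in $W^{1,\infty}$, and $\operatorname{div}\operatorname{cof}\nabla u=0$ for Lipschitz $u$.

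**Lemma 3** (Reshetnyak). *For all $L$ and $\theta>0$ there is $\sigma>0$ with the following property. If $P$ is an $L$-cell, $u\in H^1(P;\mathbb R^3)$ and $\langle d(\nabla u)^2\rangle_P\le\sigma$, then $\langle|\nabla u-R|^2\rangle_P\le\theta$ for some $R\in SO(3)$.*

*Proof.* First suppose that $d(\nabla u_k)\to0$ and $\nabla u_k\rightharpoonup\nabla u$ in $L^2$ of a ball. We claim that $\nabla u$ is a constant rotation and that the convergence is strong.

Since $|F|\le2d(F)$ when $|F|>2\sqrt3$, truncation lets us assume that the $u_k$ are uniformly Lipschitz. Passing to the limit in the minors gives $\operatorname{cof}\nabla u=\nabla u$ and $\det\nabla u=1$. So $\nabla u\in SO(3)$ a.e. and $\Delta u=0$. Then $2|\nabla^2u|^2=\Delta|\nabla u|^2=0$, so $\nabla u$ is constant. The convergence is strong because $|\nabla u_k|\to\sqrt3=|\nabla u|$ in $L^2$.

Now suppose the lemma fails for $\sigma=1/k$, with maps $u_k$ on cells $P_k$. After translation and dilation, $P_k=\Psi_k((0,1)^3)$ with $\Psi_k(0)=0$. Along a subsequence, $\Psi_k^{\pm1}\to\Psi^{\pm1}$ locally uniformly, and $1_{P_k}\nabla u_k$ converges weakly in $L^2(\mathbb R^3)$.

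Every compact subset $K$ of the connected set $\Psi((0,1)^3)$ lies in $P_k$ for large $k$. By the claim, there is one rotation $R$ such that $\nabla u_k\to R$ in $L^2(K)$ for all such $K$. For $K=\Psi([t,1-t]^3)$ we have $|P_k\setminus K|\le Ct$ for large $k$. On $P_k\setminus K$ use
$$|F-R|^2\le2d(F)^2+24.\tag{12}$$
Letting $k\to\infty$ and then $t\to0$ gives $\int_{P_k}|\nabla u_k-R|^2\to0$. Since $|P_k|\ge L^{-3}$, this is a contradiction. ∎

**Proof of (R).** Let $\eta\in(0,1)$, to be chosen, and take $\sigma$ from Lemma 3 for $\theta=\eta^4$. Constants $C$ depend only on $L$, and $C_\eta$ may also depend on $\eta$. Write $d=d(\nabla u)$.

Call an $L$-cell $T\subset P$ *good* if $\langle d^2\rangle_T\le\sigma$, and *bad* otherwise. By (12),
$$\int_T|\nabla u-R|^2\le C_\eta\int_Td^2\qquad\text{for every bad }T\text{ and every }R\in SO(3).\tag{13}$$
So we may assume that $P$ is good. After rotating $u$, we may assume that the minimum in (R) is attained at $I$. Then $H=\nabla u-I$ has symmetric mean, and $\langle|H|^2\rangle_P\le\eta^4<\eta^2$.

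The cell $P$ is the image of a cube. Among the images of the dyadic subcubes, let $T_j$ be the maximal ones with $\langle|H|^2\rangle_{T_j}>\eta^2$. They are disjoint $L$-cells. Each has a parent of volume at most $8L^6|T_j|$, so by maximality
$$\eta^2<\langle|H|^2\rangle_{T_j}\le C\eta^2 .$$
By Lebesgue's differentiation theorem, $|H|\le\eta$ a.e. outside $\bigcup_jT_j$. We estimate $\operatorname{sym}H$ on three kinds of sets.

- Outside $\bigcup_jT_j$, inequality (2) with $F=M=\nabla u$ gives $|\operatorname{sym}H|\le d+2\eta|H|$.
- On a bad $T_j$, (13) gives $\int_{T_j}|\operatorname{sym}H|^2\le C_\eta\int_{T_j}d^2$.
- On a good $T_j$, Lemma 3 gives a rotation $R_j$ with $\langle|\nabla u-R_j|^2\rangle_{T_j}\le\eta^4$. The triangle inequality in $L^2(T_j)$ gives $|R_j-I|\le C\eta$. So (2) with $M=R_j$ yields
$$\int_{T_j}|\operatorname{sym}H|^2\le C\int_{T_j}d^2+C\eta^4|T_j|\le C\int_{T_j}d^2+C\eta^2\int_{T_j}|H|^2 .$$

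Add these estimates and apply (K):
$$\int_P|H|^2\le C\int_P|\operatorname{sym}H|^2\le C_\eta\int_Pd^2+C\eta^2\int_P|H|^2 .$$
Choose $\eta$, depending only on $L$, so that $C\eta^2\le\frac12$. This proves (R). ∎

## References

[ADM] G. Acosta, R. G. Durán, M. A. Muschietti, *Solutions of the divergence operator on John domains*, Adv. Math. 206 (2006), 373–401.

[BG] D. Blanchard, G. Griso, *Decomposition of the deformations of a thin shell. Asymptotic behavior of the Green–St Venant's strain tensor*, J. Elasticity 101 (2010), 179–205.

[Bo] M. Borken, *A characterization of submanifolds of $\mathbb R^{m\times n}$ satisfying optimal rigidity estimates*, arXiv:2609.13218.

[BS] M. de Benito Delgado, B. Schmidt, *A hierarchy of multilayered plate models*, arXiv:1905.11292.

[CDM] S. Conti, G. Dolzmann, S. Müller, *Uniform $W^{2,m}$ approximation of almost isometric maps*, arXiv:2609.37249.

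[CGO] A. Chakrabortty, G. Griso, J. Orlik, *Dimension reduction and homogenization of composite plate with matrix pre-strain*, arXiv:2401.03928.

[Ci] P. G. Ciarlet, *Mathematical Elasticity, Vol. II: Theory of Plates*, North-Holland, 1997.

[Co] S. Conti, *Lecture notes on geometric rigidity and Korn's inequality in elasticity*, arXiv:2612.14730.

[DRS] L. Diening, M. Růžička, K. Schumacher, *A decomposition technique for John domains*, Ann. Acad. Sci. Fenn. Math. 35 (2010), 87–114.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[FJM1] G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002), 1461–1506.

[FJM2] G. Friesecke, R. D. James, S. Müller, *A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence*, Arch. Ration. Mech. Anal. 180 (2006), 183–236.

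[GOW] G. Griso, J. Orlik, S. Wackerle, *Asymptotic behavior for textiles in von-Kármán regime*, arXiv:1912.10928.

[L] M. Lewicka, *Calculus of Variations on Thin Prestressed Films*, Birkhäuser, 2023.

[LMP] M. Lewicka, L. Mahadevan, M. R. Pakzad, *The von Kármán equations for plates with residual strain*, arXiv:1002.2252. Published as *The Föppl–von Kármán equations for plates with incompatible strains*, Proc. R. Soc. A 467 (2011), 402–426. Theorem numbers refer to the arXiv version.

[Re] Yu. G. Reshetnyak, *On the stability of conformal mappings in multidimensional spaces*, Siberian Math. J. 8 (1967), 69–85.
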